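\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[dvipsnames]{xcolor}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\DeclareMathOperator{\dist}{dist}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\newcommand{\Spread}{\mathsf{Spread}}
\newcommand{\Ramp}{\mathsf{Ramp}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\title{\bf Graphs Excluding a Minor in\\ Near-Optimal Blowups of Fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distel, Dujmovi\'c, Joret, Micek, Morin, and Wood [Adv.~Comb.~2026] proved that $n$-vertex $K_h$-minor-free graphs are $O_h(\sqrt n\log^2n)$-blowups of fans, and left open whether any logarithmic factor is needed. We determine the right power of the logarithm. These graphs are $O_h(\sqrt{n\log n}\,\log\log n)$-blowups of fans, and a blowup factor of $\Omega(\sqrt{n\log n})$ is necessary even for planar graphs of maximum degree $4$. We also answer a question of Dvo\v r\'ak and Wood [Innov.~Graph Theory 2025], by constructing a hereditary class with $O(\sqrt n)$ separators whose members are not $O(\sqrt n)$-blowups of graphs of bounded treewidth.
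\end{abstract}

\tableofcontents

\section{Introduction}

The separator theorems of Lipton and Tarjan~\cite{LT} and of Alon, Seymour, and Thomas~\cite{AST} bound the treewidth of $n$-vertex planar and $K_h$-minor-free graphs by $O(\sqrt n)$ and $O_h(\sqrt n)$. A recent line of work asks how simple such a graph becomes once its vertices are grouped into parts of about this size.

A graph $G$ is a \defn{$w$-blowup} of a graph $H$ if $V(G)$ can be partitioned into sets of size at most $w$, indexed by $V(H)$, so that each edge of $G$ lies within a set or joins two sets with adjacent indices. Illingworth, Scott, and Wood~\cite{ISW} proved that $K_h$-minor-free graphs are $O_h(\sqrt n)$-blowups of graphs of treewidth $h-2$. Distel et al.~\cite{Distel2024} lowered the treewidth to $4$ (and to $2$ for planar graphs), and Distel~\cite{Distel2025} lowered it to $3$. Treewidth $1$ is impossible, by an example of Linial et al.~\cite{LMST}.

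A slightly larger blowup factor permits a far simpler $H$. A \defn{fan} is a path together with a vertex adjacent to the whole path. The following is due to Distel, Dujmovi\'c, Joret, Micek, Morin, and Wood~\cite{Fans}.

\begin{theorem}[\cite{Fans}]\label{old}
Every $n$-vertex $K_h$-minor-free graph is an $O_h(\sqrt n\log^2n)$-blowup of a fan.
\end{theorem}

The lower bound given in~\cite{Fans} is $\Omega(\sqrt n)$. If it were tight, then all the above blowup theorems for minor-free graphs would follow from a single statement about fans. We show that it is not tight, and we find the correct order up to a factor of $\log\log n$.

\begin{theorem}\label{upper}
Every $n$-vertex $K_h$-minor-free graph is an $O_h(\sqrt{n\log n}\,\log\log n)$-blowup of a fan.
\end{theorem}

\begin{theorem}\label{lower}
There exists $c>0$ such that for every large $n$, some $n$-vertex planar graph of maximum degree $4$ is not a $(c\sqrt{n\log n})$-blowup of a fan.
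\end{theorem}

Graphs of bounded treewidth are $O(\sqrt n)$-blowups of stars~\cite{DW}, and a minor-closed class of unbounded treewidth contains every planar graph~\cite{RS5}. So for a proper minor-closed class, the best blowup factor for fans is $O(\sqrt n)$ if the class has bounded treewidth, and $\sqrt n(\log n)^{1/2+o(1)}$ otherwise.

Our last result concerns the role of the excluded minor. Dvo\v r\'ak and Wood~\cite{DW} showed that the graphs in any hereditary class with $O(n^{1-\epsilon})$ balanced separators are $O(n^{1-\epsilon})$-blowups of graphs of treewidth $O(\log\log n)$. They asked whether bounded treewidth suffices. We show that it does not, even for the separator size of planar graphs. Here $\log^*$ is the iterated logarithm.

\begin{theorem}\label{sep}
There exists $c>0$ such that for every large $n$ and $t:=c\log^*n$, there is an $n$-vertex graph $G$ such that:
\begin{enumerate}
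\item for each $m$, every $m$-vertex subgraph of $G$ has treewidth at most $18\sqrt m$, and
\item $G$ is not a $(t\sqrt n)$-blowup of any graph of treewidth at most $t$.
\end{enumerate}
\end{theorem}

We do not know whether the factor $\log\log n$ in Theorem~\ref{upper} is needed, or whether $\log^*n$ is the right order in Theorem~\ref{sep}.

\subsection{Preliminaries}

Graphs are finite and simple, and $\log$ is to base $2$. A vertex set is \defn{connected} if it induces a connected subgraph. Throughout the proof of Theorem~\ref{upper}, $n$ is large in terms of $h$, and \defn{$s$}$\,:=\lceil\log n\rceil$.

A \defn{layering} of $G$ is a map $f:V(G)\to\mathbb Z$ with $|f(u)-f(v)|\leq1$ for each edge $uv$. The sets $f^{-1}(i)$ are its \defn{layers}, and its \defn{width} is the largest size of a layer. A layering of a vertex set is a layering of the subgraph it induces. Observe that $G$ is a $w$-blowup of a fan if and only if deleting at most $w$ vertices leaves a graph with a layering of width at most $w$.

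Let $x:\mathbb Z\to\mathbb R_{\geq0}$ have finite support. An interval $I$ of integers is \defn{$b$-dense} if $\sum_{i\in I}x(i)>b|I|$. For a layering, we use this term with $x(i)$ the size of layer $i$. The next lemma is the discrete Hardy--Littlewood maximal inequality.

\begin{lemma}\label{maximal}
At most $\frac2b\sum_ix(i)$ integers lie in $b$-dense intervals.
\end{lemma}
\begin{proof}
A minimal family of $b$-dense intervals covering these integers covers each of them at most twice.
\end{proof}

\subsection{Structure of this paper}

The proof of Theorem~\ref{upper} has three steps, linked by the following definition. Say that $G$ is \defn{$(a,b,\lambda)$-divisible} if for each $R\subseteq V(G)$ with $|R|>b$, and $r:=\lceil12|R|/b\rceil$, there exist $X\subseteq R$ with $|X|\leq\lambda r$ and a layering $g$ of $R\setminus X$ such that:
\begin{enumerate}
\item at most $\frac23|R|$ vertices have $g<0$, and at most $\frac23|R|$ have $g>0$, and
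\item at most $ar$ vertices have $|g|\leq r$.
\end{enumerate}
The vertices in (2) form the \defn{margin}. The first step finds margins whose layers are on average much smaller than $b$, while $\lambda$ is only logarithmic in this saving.

\begin{lemma}\label{findMargins}
For each $h$ there exists $C$ such that the following holds whenever $1\leq\beta\leq\sqrt n$ and $b\geq2\sqrt n$. Every $n$-vertex $K_h$-minor-free graph $G$ has a set $X_0$ of at most $Cn/\beta$ vertices such that $G-X_0$ is $(\lambda\beta,b,\lambda)$-divisible, where $\lambda:=C\log(2b/\beta)$.
\end{lemma}

The second step uses margins to put almost every vertex in a small layer.

\begin{lemma}\label{useMargins}
There exists $\epsilon>0$ such that the following holds whenever $1\leq b\leq n$ and $0<a\leq\epsilon b/s$. Every $(a,b,\lambda)$-divisible graph $G$ on at most $n$ vertices has a set $X$ of at most $78\lambda sn/b$ vertices, and a layering of $G-X$ in which $O(n/s^9)$ vertices lie in layers larger than $20b\ln s$.
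\end{lemma}

The third step deals with the remaining vertices.

\begin{lemma}\label{cleanUp}
Let $b\geq\sqrt n$, and let $G$ be a $K_h$-minor-free graph on at most $n$ vertices, with a layering in which $m$ vertices lie in layers larger than $b$. Then $G$ has a set $X$ of $O_h(ms^9/b)$ vertices such that $G-X$ has a layering of width at most $1000b$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{upper}]
Set $b:=\sqrt{ns}$ and $\beta:=\delta b/(s\log s)$, where $\delta=\delta(h)>0$ is small. Apply Lemma~\ref{findMargins}. As $n$ is large, $\lambda\leq2C\log s$, and so $\lambda\beta\leq2C\delta b/s\leq\epsilon b/s$. Hence we may apply Lemma~\ref{useMargins}, and then Lemma~\ref{cleanUp} with $20b\ln s$ in place of $b$. The number of deleted vertices is
\[O_h(n/\beta+\lambda sn/b+n/b)=O_h(\sqrt{ns}\log s),\]
and the final layering has width $O(\sqrt{ns}\log s)$.
\end{proof}

Sections~\ref{secMargins}, \ref{secLayering}, and~\ref{secClean} prove the three lemmas. Sections~\ref{secLower} and~\ref{secSep} prove Theorems~\ref{lower} and~\ref{sep}. These five sections are independent of each other.

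\section{Finding margins}\label{secMargins}

\subsection{Proof idea}

Suppose that $G$ is planar. We first cut off pieces of $G$, deleting one vertex for every $\beta$ vertices cut off. This can be done so that any $m$ vertices of a piece send $m/\beta$ disjoint paths to a connected `outside'. By planarity, a vertex is within distance $r$ of only $O(r)$ of these paths. So either one of the paths passes close to only $O(\beta r)$ vertices, or the number of vertices encountered doubles. After a few doublings we reach the outside. Three routes of this kind form a balanced separator, and we delete only the short stretches where a doubling occurred.

\subsection{Hosts}

To extend this to $K_h$-minor-free graphs, we model the graph on a surface. A \defn{$c$-host} for a graph $G'$ consists of a triangulation $T$ of a surface of Euler genus at most $c$, a subgraph $T_0$ of $T$, a set $W\subseteq V(G')$ of \defn{core} vertices, and a nonempty connected set $C_u$ in $T_0$ for each $u\in W$, such that:
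\begin{enumerate}
\item[(H1)] each vertex of $T_0$ is in at most $c$ of the sets $C_u$,
\item[(H2)] each $C_u$ is a single vertex, or has a common neighbour in $V(T)\setminus V(T_0)$,
\item[(H3)] each component of $G'-W$ has at most $\sqrt n$ vertices and at most $c$ neighbours, and
\item[(H4)] if $u,v\in W$ are adjacent, or are neighbours of the same component of $G'-W$, then $C_u\cup C_v$ is connected in $T_0$.
\end{enumerate}

We use the Graph Minor Structure Theorem~\cite{RS16} in the following form (see~\cite{Distel2024,Distel2025}). For each $h$ there exists $c\geq1$ such that every $K_h$-minor-free graph has a tree-decomposition of adhesion at most $c$ in which each torso, after deleting at most $c$ apices, is a union $G_0\cup G_1\cup\dots\cup G_p$ as follows. The graph $G_0$ is embedded in a surface of Euler genus at most $c$. The vortices $G_1,\dots,G_p$ are disjoint and are attached to disjoint discs. The disc of $G_i$ meets $G_0$ exactly in $V(G_0\cap G_i)=\{x_1,\dots,x_k\}$, which lie in this order on its boundary, and $G_i$ has a path-decomposition $(B_1,\dots,B_k)$ with $x_j\in B_j$ and $|B_j|\leq c$.

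The tree-decomposition is broken up by the method of~\cite{Distel2024}.

\begin{lemma}\label{host}
Every $n$-vertex $K_h$-minor-free graph has a set of at most $4c\sqrt n$ vertices whose deletion leaves a graph in which each component has a $c$-host.
\end{lemma}
\begin{proof}
Root the above tree-decomposition, and assign each vertex to the highest node whose bag contains it. There is a set $Z$ of at most $\sqrt n+1$ nodes, including the root, such that at most $\sqrt n$ vertices are assigned to each component of the tree minus $Z$. (Repeatedly choose a lowest node whose subtree is assigned more than $\sqrt n$ vertices, and discard this subtree.) For each $z\in Z$, delete the apices of its torso and the vertices that its bag shares with its parent's bag.

Let $G'$ be a component of the remainder. For some $z\in Z$, its vertices are assigned to $z$ and to components of the tree minus $Z$ lying directly below $z$. Let $W$ be the set of vertices of $G'$ in the bag of $z$. Each component of $G'-W$ has at most $\sqrt n$ vertices, and its neighbours form a clique of size at most $c$ in the torso at $z$.

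Let $T_0$ be the embedded part $G_0$ of this torso, together with the edges $x_jx_{j+1}$ around each disc. Put $C_u:=\{x_j:u\in B_j\}$ if $u$ is in a vortex, and $C_u:=\{u\}$ otherwise. Add a vertex inside each disc adjacent to $x_1,\dots,x_k$, and then add vertices and edges to obtain a triangulation $T$. Properties (H1)--(H4) follow.
\end{proof}

\subsection{Cutting off pieces}

\begin{lemma}\label{detach}
Let $\beta>0$, and let $T_0$ be a graph with nonnegative vertex weights $\omega$. There is a set $Z_0$ of at most $\omega(T_0)/\beta$ vertices such that the following holds for each component $U$ of $T_0-Z_0$ with $\omega(U)\geq\beta$. There is a nonempty connected set $O$ disjoint from $U$ such that, for each $A\subseteq V(U)$, every set $Z\subseteq V(T_0)\setminus O$ meeting all $A$--$O$ paths has $|Z|\geq\omega(A)/\beta$.
\end{lemma}
\begin{proof}
We use induction on $|V(T_0)|$, and may assume that $T_0$ is connected and $\omega(T_0)\geq\beta$. Call a nonempty connected set $Q\neq V(T_0)$ \defn{cheap} if $\beta|N(Q)|\leq\omega(T_0-Q)$. If there is no cheap set, let $O=Z_0$ consist of any one vertex. Otherwise, let $Q$ be a maximal cheap set and $O:=Q\cup N(Q)$, and let $Z_0$ consist of $N(Q)$ and the set given by induction for $T_0[Q]$. The bound on $|Z_0|$ holds, and the components inside $Q$ have the desired property by induction.

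For the other components we use $O$. Suppose that $A$ and $Z$ violate the conclusion. The component $Q'$ of $T_0-Z$ containing $O$ avoids $A$, and $N(Q')\subseteq Z$. So its vertex set is cheap. This contradicts the absence of cheap sets or the maximality of $Q$.
\end{proof}

\subsection{Separators from walks}

The next lemma replaces the fundamental cycle argument of Lipton and Tarjan~\cite{LT}. It is needed because our routes to the outside do not form a tree.

\begin{lemma}\label{parity}
Let $T$ triangulate a surface of Euler genus at most $c$, let $o\in V(T)$, and for each $x\in V(T)$ let $P_x$ be a walk from $x$ to $o$. Consider the sets $\Gamma$ that are unions of at most $2c+3$ of the sets $V(P_x)$. It is impossible to assign to each such $\Gamma$ a nonempty connected set $D(\Gamma)\subseteq V(T)\setminus\Gamma$ so that $D(\Gamma')\subseteq D(\Gamma)$ whenever $\Gamma\subseteq\Gamma'$.
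\end{lemma}
\begin{proof}
Suppose otherwise. We add sets of edges, and sets of faces, modulo $2$. For each edge $e=xy$, let $z_e:=P_x+e+P_y$. The first homology group of the surface over $\mathbb Z_2$ has dimension at most $c$. So we can choose at most $c$ of the $z_e$ whose classes form a basis for the span of all their classes. Let $\Gamma_0$ be the union of the at most $2c$ sets $V(P_x)$ involved.

Let $z'_e$ be the sum of $z_e$ and the unique combination of the chosen cycles that makes it null-homologous. Then $z'_e$ is the boundary of exactly two sets of faces, which are complementary. The edges of $z'_e$ have both ends in $\Gamma_e:=\Gamma_0\cup V(P_x)\cup V(P_y)$. So one of these two sets contains all faces incident to $D(\Gamma_e)$. Let $S_e$ be the other.

Consider a face $F$ with edges $e_1,e_2,e_3$. The sum of the $z_{e_i}$ is the boundary of $F$. Hence the three added combinations cancel, and the sum of the $z'_{e_i}$ is also the boundary of $F$. So $S_{e_1}+S_{e_2}+S_{e_3}$ is $\{F\}$ or its complement. It omits the faces incident to $D(\Gamma_{e_1}\cup\Gamma_{e_2}\cup\Gamma_{e_3})$, and these are different from $F$. Thus it equals $\{F\}$. Sum this identity over all faces. Each $S_e$ appears twice, so the set of all faces is empty, a contradiction.
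\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Lemma~\ref{findMargins}]
Put the set from Lemma~\ref{host} into $X_0$. Consider each remaining component $G'$ with its host. For each core vertex $u$, fix $x_u\in C_u$. Add to the weight of $x_u$ the value $1$, plus the number of vertices in the components of $G'-W$ adjacent to $u$. By (H3), the total weight is at most $c|V(G')|$. Apply Lemma~\ref{detach}, and add to $X_0$ each $u\in W$ such that $C_u$ meets $Z_0$. By (H1), $|X_0|\leq4c\sqrt n+c^2n/\beta\leq Cn/\beta$.

Let $R\subseteq V(G-X_0)$ with $|R|>b$, and let $r:=\lceil12|R|/b\rceil$. We will find sets $X\subseteq Y\subseteq V(G-X_0)$ such that $|X|\leq\lambda r$, each component of $G-X_0-Y$ has at most $|R|/2$ vertices of $R$, and at most $\lambda\beta r$ vertices of $R$ are within distance $r$ of $Y\setminus X$ in $G-X_0$. This suffices. Indeed, group these components into two sides, each with at most $\frac23|R|$ vertices of $R$. For $v\in R\setminus X$, put $g(v):=\pm\min(r+1,\dist_{G-X_0}(v,Y\setminus X))$, with the sign given by the side of $v$.

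If $Y=\emptyset$ does not work, then some component $G''$ of $G-X_0$ has more than $|R|/2>\sqrt n$ vertices of $R$. Use the host of the graph $G'$ containing $G''$. By (H3) and (H4), $G''$ has core vertices, and their sets $C_u$ all lie in one component $U$ of $T_0-Z_0$. The \defn{home} of a core vertex $u$ of $G''$ is $x_u$. For each component of $G'-W$ in $G''$, choose a neighbour $u$ in $G''$, and let $x_u$ be the home of all its vertices. At most $\omega(A)$ vertices have their home in a set $A$. In particular $\omega(U)\geq\beta$, so Lemma~\ref{detach} provides a set $O$ for $U$. By (H2) and (H4), adjacent vertices of $G''$ have homes at distance at most $5$ in $T-O$.

Set $\rho:=5r+2$ and $q:=2(6c+7)\rho\beta$. A vertex of $R\cap V(G'')$ is \defn{near} a path $P$ in $T$ if its home is within distance $\rho$ of $V(P)\setminus O$ in $T-O$. Say that $P$ is \defn{short} if it has at most $\rho+1$ edges, and \defn{quiet} if at most $q$ vertices are near it. Both properties pass to subpaths. Fix $o\in O$.

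\begin{claim}
Each $x\in V(T)$ is joined to $o$ by a walk $P_x$ that is a concatenation of $O(\log(2b/\beta))$ paths, each short or quiet.
\end{claim}
\begin{proof}
Let $S_j$ be the set of vertices reachable from $x$ by at most $j$ such paths. It is connected. Let $m_j$ be the number of vertices of $R\cap V(G'')$ with home in $S_j$. We show that
\begin{equation}\label{double}
S_{j+3}\cap O=\emptyset\quad\Longrightarrow\quad m_{j+3}\geq\max(q,2m_j).
\end{equation}
Since $m_j\leq|R|\leq qb/\beta$, it follows that $S_j$ meets $O$ for some $j=O(\log(2b/\beta))$. Every path inside $O$ is quiet, so this proves the claim.

By the choice of $O$ and Menger's theorem, $T$ has at least $\max(1,m_j/\beta)$ $S_j$--$O$ paths that are disjoint outside $O$. The \defn{middle} of such a path runs from its last vertex in $S_{j+1}$ to the first later vertex outside $S_{j+2}$. By the definition of $S_{j+2}$, no middle is quiet. Each vertex of a middle is at distance more than $\rho$ from $S_j$, and at distance at most $1$ from $S_{j+2}$. So if $v$ is near a middle, then its home $y$ lies in $S_{j+3}$ and is not in $S_j$. In particular $m_{j+3}>q$.

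Suppose that $v$ is near the middles of $k$ paths. At least $k-1$ of these paths avoid $y$. For each such path $P$, take a path of length at most $\rho$ in $T-O$ from $y$ to the middle of $P$. It avoids $S_j$. Let $Q_P$ be its part strictly before it first meets $P$. Each $Q_P$ meets at most $\rho$ of the other paths. So we can greedily choose $t\geq(k-1)/(2\rho+1)$ paths $P$, none of which meets any of the corresponding paths $Q_P$. Now $S_j$, $O$, and the union of these $Q_P$ are disjoint connected sets. Together with the interiors of the $t$ chosen paths, they form a $K_{3,t}$ minor of $T$. By Euler's formula, $t\leq2c+2$. Hence $k\leq(6c+7)\rho$.

Counting pairs of a middle and a vertex near it gives $qm_j/\beta\leq(6c+7)\rho\,m_{j+3}$. This proves~\eqref{double}.
\end{proof}

For a union $\Gamma$ of at most $2c+3$ of the sets $V(P_x)$, let $Y(\Gamma)$ be the set of core vertices $u$ of $G''$ such that $C_u$ meets $\Gamma$. Suppose that for each $\Gamma$, some component of $G''-Y(\Gamma)$ has more than $|R|/2$ vertices of $R$. This component is unique, and has a core vertex by (H3). Let $D(\Gamma)$ be the union of the sets $C_u$ over its core vertices. By (H4), $D(\Gamma)$ is connected. It avoids $\Gamma$ and shrinks as $\Gamma$ grows, contrary to Lemma~\ref{parity}.

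So for some $\Gamma$ there is no such component. Let $Y:=Y(\Gamma)$, and let $X$ consist of those $u\in Y$ such that $C_u$ meets one of the short paths making up $\Gamma$. By (H1), $|X|=O_h(\rho\log(2b/\beta))$. If $v\in R$ is within distance $r$ of $u\in Y\setminus X$, then its home is within distance $5r+2$ in $T-O$ of every vertex of $C_u$. So $v$ is near one of the quiet paths making up $\Gamma$. There are $O_h(q\log(2b/\beta))$ such vertices $v$. Both bounds are as required when $C$ is large.
\end{proof}

\section{Layering using margins}\label{secLayering}

\subsection{Proof idea}

We split the graph at a margin, lay out both sides recursively, and place them one after the other. The margin gives room to drag the two layers at the split to the point where the sides meet. A position is then crossed by $O(s)$ margins, each with about $a$ vertices per layer, and $sa\leq\epsilon b$.

The difficulty is that the layers of a margin are small only on average. So the dense stretches of a margin are themselves laid out recursively, on top of everything else. To keep them from piling up, each margin advances at a random speed. This is in the spirit of the random delays of Leighton, Maggs, and Rao~\cite{LMR}.

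Throughout this section, $G,a,b,\lambda$ are as in Lemma~\ref{useMargins}, and $\epsilon$ is a sufficiently small absolute constant.

\subsection{Spreads and ramps}

A \defn{placement} of a vertex set is a real function $F$ on it with $|F(u)-F(v)|\leq1$ for each edge $uv$. A layering $g$ is \defn{$\alpha$-gradual} if $g\geq0$ and, for each $i\geq1$, at most $\alpha i$ vertices have $g<i$. For $0\leq j\leq9$, let $\alpha_j:=8\cdot16^ja$. Note that $\alpha_j=O(\epsilon b/s)$.

We define two mutually recursive random procedures.
\begin{itemize}
\item $\Spread(R)$ returns a placement of $R$ with values in $[0,|R|/b]$.
\item $\Ramp_j(M,g)$ takes an $\alpha_j$-gradual layering $g$ of $M$. It returns a placement $H\geq g/4$ of $M$ that vanishes on layer $0$.
\end{itemize}
Calls may delete vertices. A vertex deleted by any call is removed from the domain of every placement, but is still counted in the sizes of the sets passed to other calls.

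Ramps are used as follows. Let $F:R\to[0,\ell]$ be a placement, and let $g\geq0$ be a layering of $R$ that is $\alpha_j$-gradual on $M:=\{v:g(v)\leq\lceil4\ell\rceil\}$. Let $H:=\Ramp_j(M,g)$. Since $H\geq\ell$ on layer $\lceil4\ell\rceil$, replacing $F$ by $\min(F,H)$ on $M$ gives a placement $R\to[0,\ell]$ that is $0$ on layer $0$. Similarly, using $\max(F,\ell-H)$ gives one that is $\ell$ on layer $0$. We call this \defn{pinning} layer $0$ to $0$ or to $\ell$. After translating or reflecting $g$, we can pin the first or last layer of a set.

\paragraph{Definition of $\Spread(R)$.}
If $|R|\leq b$, return $0$. Otherwise take $r,X,g$ from the definition of divisible, and delete $X$. Note that $r\leq13|R|/b$. By Lemma~\ref{maximal} applied to the margin, at most $r/2$ integers lie in $4a$-dense subintervals of $[-r,r]$. Choose an integer $i\in[-r/2,r/2]$ that does not. Let $R_1:=\{v:g(v)\leq i\}$ and $R_2:=\{v:g(v)>i\}$, and for $k\in\{1,2\}$ let $\ell_k:=|R_k|/b$. Then $|R_k|\leq\frac23|R|+ar\leq\frac34|R|$.

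Let $F_k:=\Spread(R_k)$. Using $\Ramp_0$, pin layer $i$ to $\ell_1$ in $F_1$, and pin layer $i+1$ to $0$ in $F_2$. Each pinning uses at most $4\ell_k+2\leq r/2$ layers. These lie in the margin and are $8a$-gradual by the choice of $i$. Return $F_1$ on $R_1$ and $\ell_1+F_2$ on $R_2$. Both ends of an edge between $R_1$ and $R_2$ get the value $\ell_1$, so this is a placement.

\paragraph{Definition of $\Ramp_j(M,g)$.}
If $j=9$, return $g$, and declare the vertices of $M$ \defn{lost}. Otherwise let $\alpha:=\alpha_j$. Call an integer $i\geq0$ \defn{bad} if it lies in an $8\alpha$-dense interval of nonnegative integers, and \defn{good} otherwise. Such an interval $[x,y]$ satisfies $8(y-x+1)<y+1$. So $0$ is good, and each such interval meeting $[0,i)$ is contained in $[0,2i)$. By Lemma~\ref{maximal}, at least half of the integers in $[0,i)$ are good, for each $i$.

Divide the layers into \defn{blocks}, each being a single good layer or a maximal run of bad layers. Number them $0,1,\dots$ in order, and let $w_k$ be the number of vertices in block $k$. Then
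\begin{equation}\label{blocks}
\text{layer $i$ lies in a block with number at least $i/2$.}
\end{equation}
If $w_k\leq b$, call block $k$ \defn{small}, and put $\ell_k:=0$ and $F_k:=0$. Otherwise block $k$ is a run of bad layers, with a good layer on each side. So it is $16\alpha$-gradual from either end, and has at least $w_k/(16\alpha)$ layers. Put $\ell_k:=w_k/b$. Let $F_k$ be obtained by calling $\Spread$ on the block, and then using $\Ramp_{j+1}$ to pin its first layer to $0$ and its last layer to $\ell_k$. Each pinning uses at most $6\ell_k$ layers. So the two use disjoint sets, of total size at most
\begin{equation}\label{shrink}
192\alpha w_k/b\leq w_k/s.
\end{equation}

Choose $\theta\in[\frac12,1]$ uniformly and independently of all other choices. On block $k$, return
\[H:=\theta k+\ell_0+\dots+\ell_{k-1}+F_k.\]
The ends of an edge between two blocks get values differing by $\theta$, so $H$ is a placement. It vanishes on layer $0$, and $H\geq g/4$ by~\eqref{blocks}.

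The recursion terminates, since $\Spread$ only makes calls on smaller sets, and $\Ramp_j$ only calls $\Spread$ and $\Ramp_{j+1}$ on subsets of $M$. The calls made and the vertices deleted do not depend on the random choices.

\subsection{Bounding the congestion}

A call $\Spread(R)$ with $|R|\leq b$, and a small block of a ramp, each make one \defn{proposal} for each of their vertices, namely the value $0$. Proposals are passed up the recursion, and are translated and reflected along with the placements. When pinning, we keep the proposals of $F$, and those proposals of $H$ that lie in $[0,\ell]$. By induction, the value of each vertex that is neither lost nor deleted is one of its proposals.

\begin{lemma}\label{moment}
Fix a call and a closed interval $I$ of length $1$. Let $bY$ be the number of proposals of the call that lie in $I$. Then $\mathbb E\,e^Y\leq e^{21}$ for a spread, and $\mathbb E\,e^Y\leq1+1/s$ for a ramp.
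\end{lemma}
\begin{proof}
We use induction on the recursion. For a spread, consider the binary tree of spreads obtained by repeatedly passing from $R$ to $R_1$ and $R_2$. Its depth is at most $\log_{4/3}n\leq3s$. A node $R'$ occupies an interval of length $|R'|/b$, and unrelated nodes occupy internally disjoint intervals. The leaves have length at most $1$, so they make at most $3b$ proposals in $I$. The other nodes have length more than $1$, so at most three of them at each depth meet $I$. Hence at most $18s$ of their ramps can contribute. These are independent, so $\mathbb E\,e^Y\leq e^3(1+1/s)^{18s}\leq e^{21}$.

Now consider $\Ramp_j$. We may assume $j<9$, as otherwise there are no proposals. Condition on $\theta$, and let $\phi_k$ be the expectation of $e^{Y_k}$, where $Y_k$ is the contribution of block $k$ to $Y$. Let $D:=e^{23}$. If block $k$ is small, then $\phi_k\leq1+2w_k/b$. Otherwise $\phi_k\leq e^{21}(1+1/s)^2\leq D$ by induction. The blocks are independent, and occupy intervals at mutual distance at least $\frac12$, so at most three meet $I$. Thus
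\[\mathbb E[e^Y\mid\theta]=\prod_k\phi_k\leq1+D^2\sum_k(\phi_k-1).\]
For $k\geq1$, block $k$ meets $I$ with probability at most $2(\ell_k+1)/k$. So $\mathbb E[\phi_k-1]\leq4Dw_k/(bk)$, whether or not the block is small. Also $\phi_0-1\leq2\alpha/b$.

By~\eqref{blocks}, $w_0+\dots+w_k\leq\alpha(2k+1)$. So block $k\geq1$ always lies within $[k/2,2k]$. If $k_1\geq1$ is least such that $[k_1/2,2k_1]$ meets $I$, then every block that can meet $I$ has number at most $4k_1+2\leq6k_1$. These blocks have at most $13\alpha k_1$ vertices. Therefore
\[\mathbb E\,e^Y\leq1+D^2(2+52D)\alpha/b\leq1+1/s.\qedhere\]
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Lemma~\ref{useMargins}]
Let $F:=\Spread(V(G))$. Then $\lfloor F\rfloor$ is a layering of the undeleted vertices.

Call a spread \defn{fresh} if it is the initial call or is made by a ramp. In the binary tree below a fresh spread on $m$ vertices, the non-leaf nodes have total size at most $3sm$. Hence they delete at most $39\lambda sm/b$ vertices, and their calls to $\Ramp_0$ have total size at most $39asm/b\leq m/4$. By~\eqref{shrink}, the resulting calls to $\Ramp_j$ have total size at most $m/(4s^j)$. So the fresh spreads made by these ramps have total size at most $m/2$. It follows that all fresh spreads have total size at most $2n$. Thus at most $78\lambda sn/b$ vertices are deleted, and at most $n/s^9$ are lost.

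For an integer $i\in[0,n/b]$, let $bY_i$ be the number of proposals in $[i,i+1]$. Let $y:=10\ln s$. If layer $i$ has more than $2by$ vertices, then either at least half of them are lost, or $Y_i>y$ and the layer has at most $2bY_i$ vertices. By Lemma~\ref{moment},
\[\mathbb E[Y_i\mathbf 1_{Y_i>y}]\leq ye^{-y}\,\mathbb E\,e^{Y_i}=O(s^{-9}).\]
Summing over $i$, the expected number of vertices in layers larger than $2by$ is $O(n/s^9)$.
\end{proof}

\section{Cleaning up}\label{secClean}

\subsection{Proof idea}

Very few vertices remain to be handled, so we can now afford to lose powers of $s$. We use the following flexible form of Theorem~\ref{old}.

\begin{theorem}[\cite{Fans}]\label{flex}
For each $h$ there exists $c$ such that the following holds for each $\delta\geq1$. Every $K_h$-minor-free graph on $m\leq n$ vertices has a set $X$ of at most $cms/\delta$ vertices, and an injection $\pi$ from the other vertices to $\mathbb Z$, such that $|\pi(u)-\pi(v)|\leq c\delta s^3$ for each edge $uv$ avoiding $X$.
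\end{theorem}

We use $\pi$ to add slowly varying random noise to the given layering, one term for each scale. Multi-scale random maps to the line are familiar from the bandwidth algorithms of Feige~\cite{Feige} and Rao~\cite{Rao}. Here the noise must fade out before it reaches the layers that are already in order.

\subsection{Proof}

\begin{proof}[Proof of Lemma~\ref{cleanUp}]
Let $f$ be the given layering. We may assume that its values lie in $[0,n]$. Call an integer \defn{bad} if it lies in a $2b$-dense interval, and \defn{good} otherwise. Lemma~\ref{maximal}, applied to $x(i):=\max(0,|f^{-1}(i)|-b)$, shows that there are at most $2m/b$ bad integers. So the bad layers have at most $3m$ vertices. Let $w:=b/s^5$. Apply Theorem~\ref{flex} to the subgraph induced by the bad layers. After deleting $O_h(ms^9/b)$ vertices, we obtain $\pi$ with $|\pi(u)-\pi(v)|\leq w$ on edges.

Let $d(v)\leq n$ be the distance from $f(v)$ to the nearest good integer. For $0\leq j\leq s$, let $a_j(v)$ be the length of $[0,d(v)/2]\cap[2^j-1,2^{j+1}-1]$. Let $\xi_{j,i}$ be independent and uniform in $[0,1]$. For $v$ in a bad layer, write $\pi(v)/(2^jsw)=i+x$ with $i\in\mathbb Z$ and $x\in[0,1)$, and put $\psi_j(v):=(1-x)\xi_{j,i}+x\xi_{j,i+1}$. This variable has probability density at most $2$. Define
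\[F(v):=f(v)+\sum_{j=0}^sa_j(v)\psi_j(v),\]
with $F=f$ on good layers. So $0\leq F(v)-f(v)\leq d(v)/2$. For an edge $uv$ within the bad layers, $\sum_j|a_j(u)-a_j(v)|\leq\frac12$ and $2^j|\psi_j(u)-\psi_j(v)|\leq1/s$. It follows that $|F(u)-F(v)|\leq4$ for every edge $uv$. So $\lfloor F/4\rfloor$ is a layering. It suffices to show that with positive probability, for each integer $t\in[0,2n]$, at most $250b$ vertices have $F(v)\in[t,t+1)$.

Fix $t$. Such vertices with $d(v)\leq1$ lie in layer $t$, which is then good or next to a good layer. So there are at most $4b$ of them. Let $N$ count those with $d(v)\geq2$.

We first bound $\mathbb EN$. Let $D$ be the distance from $t$ to the nearest good integer. If $v$ can be counted by $N$, then $|f(v)-t|\leq d(v)/2$, and so $1\leq d(v)/2\leq D\leq3d(v)/2$. All these vertices lie within $2D$ layers of one good layer, so there are at most $2b(4D+1)\leq10bD$ of them. For each, the largest $j$ with $a_j(v)=2^j$ has $2^j\geq d(v)/8$. So $v$ is counted with probability at most $16/d(v)\leq24/D$. Hence $\mathbb EN\leq240b$.

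Let $N_j$ be the expectation of $N$ given all $\xi_{j',i}$ with $j'\geq j$. So $N_{s+1}=\mathbb EN$ and $N_0=N$. Fix the variables with $j'>j$. Vertices with $a_j(v)=0$ make a fixed contribution to $N_j$. Each other vertex contributes at most $4/2^j$, because $j=0$ or $a_{j-1}(v)=2^{j-1}$. Group these vertices by $i=\lfloor\pi(v)/(2^jsw)\rfloor$. Each group contributes between $0$ and $8sw=8b/s^4$, and the groups with $i$ of a given parity are independent. If $N_{j+1}\leq242b$, then the Chernoff bound, applied to each parity, gives
\[\mathbb P(N_j>N_{j+1}+b/s)\leq2\exp\Big(-\frac{(b/2s)^2}{3\cdot242b\cdot8b/s^4}\Big)=e^{-\Omega(s^2)}.\]
By a union bound over $j$ and $t$, with positive probability $N\leq240b+(s+1)b/s\leq242b$ for every $t$.
\end{proof}

This completes the proof of Theorem~\ref{upper}.

\section{Forcing a logarithm}\label{secLower}

\subsection{Proof idea}

We build a planar graph that has overfull balls at $\Omega(\log n)$ scales. Its faces and degrees are bounded. So a set of deleted vertices that does not disconnect two vertices can only force a detour proportional to its size. Cycles that avoid the deleted set confine each deleted vertex to a region at one scale, and at some scale the detours are too short to matter.

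\subsection{The construction}

Let $J$ be a large even integer, $N:=3^J$, and $r_i:=3^i/J$. For $1\leq i\leq J$, divide the columns $1,\dots,N$ into intervals of length $3^i$, the \defn{blocks} of level $i$. Arrange rows into \defn{bands} $1,\dots,J$ from the bottom up, where band $i$ has $\lceil r_i\rceil$ rows. Let $H$ have a vertex for each row and column. Make each column a path. In each row of band $i$, make each block of level $i$ a cycle, in the natural order.

Draw $H$ in the plane so that the cycles of each block are concentric, and surround the drawings of its three sub-blocks, which lie side by side. Each bounded face is a triangle in the bottom row, a quadrilateral, or the \defn{central face} of a block of level $i\geq2$. The central face has length $12$. It passes through the first and last columns of the three sub-blocks, in the top row of band $i-1$ and the bottom row of band $i$.

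Obtain $G$ from $H$ by joining each bottom vertex to the root of its own balanced binary tree on $\lfloor N/J\rfloor$ vertices. Then $G$ is planar, has maximum degree $4$, and has at most $3N^2/J$ vertices.

\subsection{Proof}

\begin{lemma}\label{ball}
If $X\subseteq V(G)$ and $|X|\leq N/12$, then for some $i>J/2$, some ball of radius $50r_i$ in $G-X$ has at least $r_iN/3$ vertices.
\end{lemma}
\begin{proof}
Call a block \defn{clean} if one of its cycles avoids $X$, and choose one such cycle for each clean block. The \defn{region} of a clean block $\delta$ is the open set inside its chosen cycle and outside the chosen cycles of all blocks properly contained in $\delta$. Let $m(\delta)$ be the number of vertices of $X\cap V(H)$ in this region, and let $m(\delta):=0$ if $\delta$ is not clean. The regions are disjoint, so $\sum_\delta m(\delta)\leq|X|$.

Choose $i\in\{J/2+1,\dots,J\}$ and a bottom vertex $t$ uniformly and independently. Let $\delta_j$ be the block of level $j$ containing $t$. Consider the following events.
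\begin{enumerate}
\item $X$ meets the column or the tree of $t$. This has probability at most $|X|/N$.
\item $\delta_i$ is not clean. Then $X$ has at least $r_i$ vertices on the cycles of $\delta_i$. A given block of level $i$ is chosen with probability $\frac2J\cdot\frac{3^i}N=2r_i/N$. So this has probability at most $2|X|/N$.
\item $\sum_{j\leq i}m(\delta_j)\geq r_i$. A block $\delta$ of level $j$ contributes at most
\[\frac2J\sum_{i\geq j}\frac{3^j}N\cdot\frac{m(\delta)}{r_i}\leq\frac{3m(\delta)}N\]
to the expectation of $\sum_{j\leq i}m(\delta_j)/r_i$. So this has probability at most $3|X|/N$.
\end{enumerate}
With probability at least $\frac12$, none occurs. So there is a clean block, of some level $i>J/2$, such that none occurs for at least half of its bottom vertices. Let $z$ be the vertex of its chosen cycle in its first column.

Let $t$ be one of these bottom vertices. The column of $t$ and the chosen cycle contain a $t$--$z$ path $Q$ in $H-X$. There is also a short $t$--$z$ path $P$ in $H$. It moves to the first column of $\delta_1$, and then alternately climbs the first column of $\delta_j$ through band $j$ and follows the central face of $\delta_{j+1}$ to the first column of $\delta_{j+1}$. Its length is at most $\sum_{j\leq i}(r_j+7)\leq\frac32r_i+7J$.

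Let $X'$ be the set of vertices of $X\cap V(H)$ in the regions of the clean blocks among $\delta_1,\dots,\delta_i$. So $|X'|<r_i$. The path $P$ lies on or inside the chosen cycle of $\delta_i$, and any chosen cycle with a vertex of $P$ strictly inside belongs to a block containing $t$. Hence $X\cap V(P)\subseteq X'$. Also, a face incident to a vertex of $X'$ lies in the region of that vertex, so all its vertices in $X$ are in $X'$.

We reroute $P$ by a parity argument of Tim\'ar~\cite{Timar}. Modulo $2$, the edge set $P+Q$ is the boundary of a set $\mathcal F$ of bounded faces. Let $\mathcal F'$ consist of the faces in $\mathcal F$ incident to $X'$, and let $E:=P+\partial\mathcal F'$. At a vertex of $X'$, the set $E$ agrees with $P+\partial\mathcal F=Q$, and so has no edge. No vertex of $X\setminus X'$ is on $P$ or on a face in $\mathcal F'$. Thus $E$ avoids $X$. Its vertices of odd degree are $t$ and $z$, so it contains a $t$--$z$ path. Finally, $|E|\leq|E(P)|+48|X'|$.

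The tree of $t$ avoids $X$ and has depth at most $2J$. As $J$ is large and $i>J/2$, this tree lies within distance $50r_i$ of $z$ in $G-X$. These trees have at least $\frac123^i\lfloor N/J\rfloor\geq r_iN/3$ vertices in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
The ball in Lemma~\ref{ball} meets at most $101r_i$ layers of any layering of $G-X$. So $G$ is not a $w$-blowup of a fan for any $w<N/303$. Given $n$, take the largest even $J$ with $3N^2/J\leq n$, and add isolated vertices. Then $N=\Theta(\sqrt{n\log n})$.
\end{proof}

\section{Separators are not enough}\label{secSep}

\subsection{Proof idea}

A set of vertices joined by many disjoint paths must lie almost entirely in one bag of any narrow tree-decomposition. By nesting such sets, we force many different parts into a single bag. Related nested constructions give the lower bounds of Campbell et al.~\cite{UTW}.

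To keep the separators small, the paths must be long, and the obvious construction has too many vertices. We overcome this by letting the same paths serve many sets at different scales.

\subsection{Linked sets}

A set $W\subseteq V(G)$ is \defn{$(\eta,\kappa)$-linked} if for all disjoint $A,B\subseteq W$ of size at least $\eta|W|$, there are more than $\kappa$ paths from $A$ to $B$ that are disjoint outside $A\cup B$. The following is a standard orientation argument.

\begin{lemma}\label{linked}
If $W$ is $(\eta,\kappa)$-linked in $G$, then every tree-decomposition of $G$ with bags of size at most $\kappa$ has a bag that misses fewer than $3\eta|W|$ vertices of $W$.
\end{lemma}
\begin{proof}
For each edge of the tree, one of its two sides has fewer than $\eta|W|$ vertices of $W$ outside the intersection of the two bags. Direct the edge away from such a side, and let $Q$ be the bag of a sink. Each component of $G-Q$ has fewer than $\eta|W|$ vertices of $W$. If $|W\setminus Q|\geq3\eta|W|$, then the components can be divided into two groups, each with at least $\eta|W|$ vertices of $W$. These are separated by $Q$, a contradiction.
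\end{proof}

\subsection{Cables}

Our graphs consist of an independent set of \defn{hubs}, and disjoint paths called \defn{strands}. All other edges join strands to hubs. The vertices of each strand have consecutive integer \defn{positions}. For an integer $z\geq2$, a \defn{$z$-cut} deletes all strand vertices whose positions lie in one residue class modulo $z$.

Fix integers $q\geq4$ and $\sigma\geq1$. Let $\rho:=2q^3+6q^2+2q$ and $\sigma_i:=\sigma\rho^{i-1}$. A \defn{unit} of order $0$ is an interval of $\sigma_1$ positions, and has no hubs. A unit of order $i\geq1$ is an interval divided into $\rho$ \defn{cells} of $\sigma_i$ positions each. In order, these are:
\begin{enumerate}
\item $q$ plain cells,
\item $2q^2$ repetitions of three plain cells followed by $q$ units of order $i-1$, and
\item $q$ plain cells.
\end{enumerate}
One position in the middle cell of each triple in (2) is a \defn{station} of the unit. The unit has its own $q\sigma_i$ hubs, divided into $q$ \defn{groups} of size $\sigma_i$. Divide its stations into $q^2$ consecutive pairs. Assign a group to each station so that each ordered pair of groups, equal or not, is assigned to one pair of stations.

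A \defn{cable} consists of strands running the full length of a unit of order $q$, and the hubs of all units in it. Each strand vertex at a station is joined to one hub in the group of that station. The number of hubs is $\theta(q)\sigma$, where $\theta(q):=\sum_{i=1}^q(2q^3)^{q-i}q\rho^{i-1}$. Since $2q^3\leq\rho\leq2q^3(1+4/q)$,
\begin{equation}\label{theta}
e^{-4}q^2\rho^{q-1}\leq\theta(q)\leq q^2\rho^{q-1}.
\end{equation}

\begin{lemma}\label{wire}
Let $0<\eta\leq1$ and $\kappa\geq\theta(q)\sigma$. There is a cable with at most $4000\kappa/(\eta^2q)$ strand vertices per hub, in which the hubs of each unit of positive order form an $(\eta,\kappa)$-linked set.
\end{lemma}
\begin{proof}
Take $\lceil16\kappa/(\eta q)^2\rceil\leq17\kappa/(\eta q)^2$ strands. By~\eqref{theta}, each has $\rho^q\sigma\leq4e^4q\,\theta(q)\sigma$ vertices, which gives the bound.

Consider a unit of order $i$. Join each strand vertex at one of its stations to an independent uniformly random hub of the assigned group. Fix disjoint sets $A,B$ of at least $\eta q\sigma_i$ of its hubs. Each strand and each pair of stations give a path from the first hub to the second, and these paths are internally disjoint. The expected number running from $A$ to $B$ is at least $\frac{16\kappa}{(\eta q)^2}\cdot\frac{|A||B|}{\sigma_i^2}\geq16\kappa$. By the Chernoff bound, there are at most $\kappa$ with probability at most $e^{-2\kappa}$. There are at most $3^\kappa$ pairs $(A,B)$, so some outcome works for all of them. Do this for each unit separately.
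\end{proof}

\begin{lemma}\label{cableTw}
Apply a $z$-cut to a cable, and add disjoint cliques of size at most $z$, each inside a group. The resulting graph has treewidth at most $8z+1$.
\end{lemma}
\begin{proof}
Call a maximal interval of undeleted positions a \defn{window}. If $\sigma_i\geq z$, then the plain cells beside a station of order $i$ contain deleted positions, so its window has no other station. The components containing hubs of order $i$ are then cliques with pendant trees, and we discard them.

Call order $i$ \defn{light} if $q\sigma_i\leq z$. First consider the subgraph formed by the strands and the hubs of light orders. For each window, form a bag from the hubs of all units of light order that meet the window. A window meets at most $z/(\rho\sigma_i)+2$ units of order $i$. So the bag has size at most
\[\sum_{i\text{ light}}(zq/\rho+2q\sigma_i)\leq z+4z.\]
These bags, in order, form a path-decomposition of the light hubs and their cliques. Each piece of a strand is a path whose light neighbours lie in one bag. So this subgraph has treewidth at most $5z+1$.

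At most one order $i$ remains, and it has $\sigma_i<z<q\sigma_i$. The plain stretches at both ends of a unit of order $i$ contain deleted positions. So a component containing one of its hubs lies within that unit. Choose a deleted position between each two consecutive stations of the unit. Remove the hubs of all lower-order units that contain a chosen position. This removes at most $2q^2\cdot2q\sigma_i/\rho\leq2z$ vertices. Now no path can pass a chosen position without using a hub of order $i$. So each component meets at most one group of order $i$. Removing this group, of size less than $z$, leaves a subgraph of the graph in the previous paragraph.
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem~\ref{sep}]
Fix an integer $p\geq4$. Let $B_1:=1$ and $P_0:=1$, and for $j=1,\dots,p$ define
\[\eta_j:=\frac1{4p^2B_j},\qquad q_j:=\frac{8000p^4B_j}{\eta_j^2},\qquad P_j:=P_{j-1}\theta(q_j)B_j,\qquad B_{j+1}:=p^3P_j.\]
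Let $k$ be a multiple of $P_p$, let $\kappa:=pk$, and let $m_j:=k/P_j$.

The hubs of $G$ are the pairs in $[k]\times[B_p]$, where $[k]:=\{1,\dots,k\}$. We add $p$ \defn{generations} of cables. A cable of generation $j$ is given by Lemma~\ref{wire} with $q_j$, $\eta_j$, $\kappa$, and $\sigma:=B_jm_j$. So it has $m_{j-1}$ hubs. We identify them with a set $I\times[B_j]$ so that each group has the form $I'\times[B_j]$. Note that $|I'|$ is a multiple of $m_j$. Generation $1$ is a single cable with $I=[k]$. For each group $I'\times[B_j]$ of generation $j<p$, partition $I'$ into sets $I$ of size $m_j/B_{j+1}=\theta(q_{j+1})m_{j+1}$, and add a cable of generation $j+1$ for each.

Generation $j$ uses $kB_j$ hubs, so it has at most $k^2/(2p^3)$ strand vertices. As $k\geq q_p$, there are at most $k^2/(2p^2)$ hubs. Hence $|V(G)|\leq k^2/p^2$.

\begin{claim}
Every $m$-vertex subgraph of $G$ has treewidth at most $18\sqrt m$.
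\end{claim}
\begin{proof}
Assume $m\geq2$, and let $z:=\lceil\sqrt m\rceil$. Some $z$-cut deletes at most $\sqrt m$ vertices of the subgraph. So it suffices to show that $G$ has treewidth at most $8z+1$ after any $z$-cut.

In a generation $i$ with $B_im_i\geq z$, each piece of a strand has at most one edge to a hub. Such pieces can be ignored. If this covers all generations, we are done. Otherwise let $j$ be least with $B_jm_j<z$. The cables of generation $j$ are disjoint. A cable of generation $j+1$, together with all its descendants, meets the rest of the graph in a set of at most $m_j<z$ hubs within one group. These sets are disjoint. The hub sets of this cable and its descendants, arranged by descent, are bags of size at most $m_j$. Attaching the strands gives a tree-decomposition of width at most $m_j+1$, with the shared hubs in one bag. The bound now follows from Lemma~\ref{cableTw}, with the sets of shared hubs as the cliques.
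\end{proof}

\begin{claim}
$G$ is not a $k$-blowup of a graph of treewidth at most $p-2$.
\end{claim}
\begin{proof}
Suppose otherwise. Then $G$ has a partition into parts of size at most $k$, and a tree-decomposition in which each bag is a union of at most $p-1$ parts. For each unit of positive order, fix a bag given by Lemma~\ref{linked} for its hubs.

Choose $x\in[k]$ and $y_j\in[B_j]$, for $j\in[p]$, uniformly and independently. Let $v_j:=(x,y_j)$. Exactly one unit of generation $j$ has hub set $I_j\times[B_j]$ with $x\in I_j$. Let $Q_j$ be its bag. Given this unit, $v_i$ is uniform on $I_j\times[B_i]$, and $|I_j|\geq m_j$. Hence
\begin{align*}
\mathbb P(v_i\notin Q_j)&\leq3\eta_jB_j<1/p^2&&\text{if }i\leq j,\\
\mathbb P(v_i\in Q_j)&\leq\frac{(p-1)k}{m_jB_{j+1}}<1/p^2&&\text{if }i>j.
\end{align*}
So in some outcome, $v_i\in Q_j$ if and only if $i\leq j$. Since each $Q_j$ is a union of parts, $v_1,\dots,v_p$ lie in distinct parts. All of them lie in $Q_p$, a contradiction.
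\end{proof}

By~\eqref{theta}, $P_{j+1}\leq2^{(pP_j)^{O(1)}}$, so $\log^*P_p=O(p)$. Given a large $n$, we can therefore choose $p=\Omega(\log^*n)$ with $P_p\leq\sqrt n$. Choose a multiple $k$ of $P_p$ between $\frac12p\sqrt n$ and $p\sqrt n$. Then $|V(G)|\leq n$. Add isolated vertices to reach exactly $n$. Since $p-2\geq p/2$, the two claims prove the theorem.
\end{proof}

\end{document}
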